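# A short proof that the standard overtwisted disk has size C\*

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakamura and del Pino defined the size of an overtwisted disk and computed it for the standard disk in every dimension. We give a short proof of their theorem. The main simplification is in the lower bound. An explicit circle action reduces it, with the sharp constant, to the qualitative fact that the standard Legendrian unknot is not loose. No energy–capacity inequality, quantitative h-principle or auxiliary closed manifold is needed.

## 1. Introduction

Fix $n\ge 0$. Give $M=\mathbb R^3\times T^*\mathbb R^n$ the contact form $\alpha=\alpha_0+y\,dx$, where
$$\alpha_0=\cos\rho\,dz+\rho\sin\rho\,d\phi .$$
Let $\rho_*\in(\pi/2,\pi)$ maximize $\rho\sin\rho$ on $[0,\pi]$. Put
$$C^*=2\pi\rho_*\sin\rho_*,\qquad \Delta=\{z=0,\ \rho\le\pi\}\times\big([-1,1]\times[-C^*/2,C^*/2]\big)^n .$$

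We recall the definitions of [NP]. Legendrians are properly embedded and isotopies are compactly supported. The *energy* of a Legendrian or contact isotopy $f_t$ is $\int_0^1\max|\alpha(\partial_tf_t)|\,dt$. A *strict Weinstein neighbourhood* of a Legendrian $h$ is a form-preserving copy of $\{|z|<a(q),\ |p|<a'(q)\}\subset J^1h$ with zero section $h$. Its *height* is $2\sup a$.

Let $U$ be a connected open neighbourhood of $\Delta$. An *$\varepsilon$-stabilization* is obtained from a Legendrian $h$ by stabilizing every component inside a strict Weinstein neighbourhood $W\subset U\setminus\Delta$ of height $\varepsilon$. Each component is stabilized once if $n\ge1$, and $N$ times with each sign if $n=0$.

Let $L\subset U$ be a Legendrian with finitely many components that misses $\Delta$. Write $e(L,U,N,\varepsilon)$ for the infimum of the energies of isotopies in $U$ from $L$ to an $\varepsilon$-stabilization. The *overtwisted size* is
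$$\mathcal S(\Delta)=2\sup_{U,L}\ \limsup_{N\to\infty}\ \limsup_{\varepsilon\to0}\ e(L,U,N,\varepsilon).$$

**Theorem** ([NP, Theorems 1.12 and 1.2]). *For every $n\ge0$:*

1. *$\mathcal S(\Delta)=C^*$.*
2. *If a neighbourhood of $\Delta$ is embedded in another strict contact manifold with conformal factor $\chi$, the image of $\Delta$ has size at most $C^*\max_\Delta|\chi|$.*
3. *Every neighbourhood of $\Delta$ is overtwisted.*

### Previous work

Chiang and Niederkrüger [CN], building on [MNPS, CMP], proved (3) with an unspecified large constant in place of $C^*$. Hernández-Corbato, Martín-Merchán and Presas [HMP] proved that the product of a closed contact manifold with a sufficiently small disk is tight.

The only proof of the Theorem that I know is the one in [NP]. Its lower bound uses:

- the energy–capacity inequality of Dimitroglou Rizell and Sullivan [DS], with an action estimate extracted from its Rabinowitz–Floer proof;
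- Nakamura's quantitative h-principle [N];
- in dimension 3, the Fuchs–Tabachnikov theorem and a new quantitative h-principle [NP, §§6–7];
- closed contact manifolds with controlled Reeb periods, built in [NP, §8] with the help of [BEM].

### What is new

The proof below uses none of these. The lower bound (§3) has three steps.

- Spin a cheap destabilization radially in two extra variables. This gives a loose chart in the product of $\mathbb R^3$ with a symplectic cylinder of area $C^*$.
- Push that chart into the standard region $\{\rho<\pi\}$ by a circle-equivariant contact isotopy.
- Conclude that the standard unknot is loose, which is false.

The second step also gives an explicit lower bound in [NP, Question 1.15].

The upper bound (§4) keeps the idea of [NP] that two radii each sweep half a turn. Here the sweep is a single linear contraction of the slit disk, so no smoothed piecewise isotopy has to be estimated.

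No lemma of [NP] is assumed. The other results of [NP], on Legendrian distances and Reeb orbits, are not reproved.

### What is quoted

We use textbook contact topology: neighbourhood theorems, isotopy extension, general position, Moser's argument and Legendrian Reidemeister moves.

A *zigzag chart* for a Legendrian $L$ in dimension $2k+3$ is a contact embedding of the compact set
$$(\text{unit cube in standard }\mathbb R^3)\times\{|x|\le r,\ |y|\le r\}\subset\mathbb R^3\times T^*\mathbb R^k,\qquad r>1,$$
in which $L$ is (a zigzag arc) $\times\{y=0\}$. For $k\ge1$ this is Murphy's loose chart [M]. We need two facts about these charts.

**(A)** *A stabilization made inside an open set has a zigzag chart in that set. Conversely, suppose $L$ has a zigzag chart in an open set $V$. Then there is a Legendrian $h$, equal to $L$ outside a compact subset of $V$, such that $L$ is isotopic within $V$ to a stabilization of $h$ made inside any prescribed neighbourhood of $h$.*

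In dimension 3 this is immediate: obtain $h$ by straightening the zigzag. In higher dimensions take $h=L$. Stabilizations are loose, and they can be made in any neighbourhood of a point without changing the formal class. Connected loose Legendrians that are formally isotopic with compact support are Legendrian isotopic with compact support ([M]; see [EM, Proposition 2.1]). Apply this in $V$ with the other components of $L\cap V$ deleted. We use (A) only to pass between "stabilized" and "has a zigzag chart".

**(B)** *For $k\ge2$, the standard unknot in $J^1\mathbb R^k$, with front $Z^2=(1-|q|^2)^3$, has no zigzag chart.*

Loose Legendrians have trivial Legendrian contact homology [M], and the unknot does not. This is our only rigidity input.

For part (3) alone we also use [CMP, Theorem 1.1]: a contact manifold of dimension at least 5 whose standard unknot is loose is overtwisted.

## 2. Two tools

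Let $(X,\alpha)$ be a strict contact manifold. We give $X\times T^*\mathbb R^k$ the form $\alpha+y\,dx$ and write $\mathbb R^k$ for the zero section. A contact embedding $\varphi$ with conformal factor $\chi$ extends to these products by
$$\hat\varphi(p,x,y)=(\varphi(p),\,x,\,\chi(p)y).\tag{1}$$
This map sends $L\times\mathbb R^k$ to $\varphi(L)\times\mathbb R^k$.

### Thin sets

For $c>0$, call an open set $V\subset X$ *$c$-thin* if there is a smooth family of embeddings $\sigma_s:V\to V$, $0<s\le1$, with
$$\sigma_1=\mathrm{id},\qquad \sigma_s^*\alpha=s\alpha,\qquad |\alpha(\partial_s\sigma_s)|\le c .$$
A strict Weinstein neighbourhood of height $\varepsilon$ is $\varepsilon/2$-thin, by fibrewise scaling. A disjoint union of $c$-thin sets is $c$-thin. The next lemma is the squeezing trick of [N].

**Lemma 1.** *Let $V$ be $c$-thin.*

*(a) For compact $K\subset V$ and $0<s\le1$, there is a contact isotopy in $V$ of energy at most $c$ whose time-one map $\Sigma$ equals $\sigma_s$ near $K$. The set $\sigma_s(V)$ is $sc$-thin.*

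*(b) Two Legendrians joined by an isotopy in $V$ are joined by one in $V$ of energy less than $3c$.*

*Proof.* (a) For $s\le r\le1$, the Hamiltonian of $\sigma_r$ is bounded by $c$. Multiply it by a $[0,1]$-valued cutoff equal to 1 near $\sigma_r(K)$. The family $\sigma_s\sigma_r\sigma_s^{-1}$ shows that $\sigma_s(V)$ is $sc$-thin.

(b) Let $L_t$ be the isotopy, let $E$ be its energy, and let $K$ contain its moving part. Go from $L_0$ to $\Sigma L_0$, then along $\Sigma L_t$, then back from $\Sigma L_1$ to $L_1$. The energy is at most $c+sE+c$. Take $s$ small. ∎

### Traces

The following construction is standard; compare [MNPS] and [NP, §5]. Let $f_t$ be a Legendrian isotopy of energy less than $E$. Reparametrize time so that $H_t=\alpha(\partial_tf_t)$ satisfies $|H_t|<E$. For a smooth compactly supported $\zeta:\mathbb R^k\to[0,1]$, put
$$F_t(q,x)=\big(f_{t\zeta(x)}(q),\ x,\ -t\,H_{t\zeta(x)}(q)\,\nabla\zeta(x)\big).\tag{2}$$
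This is a Legendrian isotopy in $X\times T^*\mathbb R^k$ of energy less than $E$. It starts at $f_0\times\mathbb R^k$, and $F_1=f_1\times\mathbb R^k$ over $\{\zeta=1\}$. Its moving part lies over
$$\Gamma(\zeta,E)=\{(x,\tau\nabla\zeta(x)):\ x\in\operatorname{supp}\zeta,\ |\tau|\le E\}.$$

**Lemma 2.** *Suppose an isotopy of energy $E_0$ takes $L\subset X$ to a Legendrian with a zigzag chart in a $c$-thin set. Let $E>E_0+c$, let $\zeta=1$ near $0$, and let $Q\subset T^*\mathbb R^k$ be an open set containing $\Gamma(\zeta,E)$. Then $L\times\mathbb R^k$ has a zigzag chart in $X\times Q$.*

*Proof.* Let $L_1$ be the final Legendrian and $K$ the image of its chart. By (1), $L_1\times\mathbb R^k$ has a zigzag chart in $K\times T^*\mathbb R^k$.

Take $\Sigma$ from Lemma 1(a). The map $(p,x,y)\mapsto(\Sigma p,\sqrt s\,x,\sqrt s\,y)$ is contact near $K\times T^*\mathbb R^k$. It therefore gives a zigzag chart for $\Sigma L_1\times\mathbb R^k$. For small $s$ this chart lies in $X\times Q$, over $\{\zeta=1\}$.

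The isotopy from $L$ to $\Sigma L_1$ has energy less than $E$. Extend its trace (2) to a contact isotopy supported in $X\times Q$, and pull the chart back. ∎

## 3. The lower bound

Let $\vartheta(\rho)$ be the argument of the vector $(\cos\rho,\rho\sin\rho)$. Its derivative has the sign of $\rho+\sin\rho\cos\rho$, which is positive for $\rho>0$. Also $\vartheta(0)=0$ and $\vartheta(\pi)=\pi$. The next lemma is well known.

**Lemma 3.** *The region $\{\rho<\pi\}\subset M$ embeds in standard contact space.*

*Proof.* By (1) we may assume $n=0$. Multiply $\alpha_0$ by a positive function of $\rho$ to get $a_1dz+a_2d\phi$ with $a_1=1$ near $\rho=0$. Set
$$Z=e^za_1,\qquad R^2=e^za_2,\qquad \Phi=\phi-\int_0^\rho a_1'/a_2 .$$
This map is smooth along the axis, and it pulls $dZ+R^2d\Phi$ back to $e^z(a_1dz+a_2d\phi)$. It is injective because $(Z,R^2)$ has argument $\vartheta(\rho)$. ∎

The next lemma is the key step. Let $\lambda=\frac12\sum|w_j|^2\,d\arg w_j$ on $\mathbb C^d$.

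**Lemma 4.** *Give $\{\rho<3\pi/2\}\times\mathbb C^d$ the form $\alpha_0+\lambda$. Let $K$ be a compact subset on which $\pi|w_1|^2<C^*$. Then a contactomorphism $\Psi$, compactly supported in $\{\rho>\rho_*\}$, maps $K$ into $\{\rho<\pi\}$.*

*Proof.* On $Y=\{\rho_*<\rho<3\pi/2\}\times\mathbb C^d$ the function $\kappa=-\cos\rho$ is positive. Put
$$m=\frac{\rho\sin\rho-\frac12|w_1|^2}{\kappa},\qquad v_1=\frac{e^{i\phi}w_1}{\sqrt\kappa},\qquad v_j=\frac{w_j}{\sqrt\kappa}\quad(j>1).$$
Then
$$\beta:=\frac{\alpha_0+\lambda}{\kappa}=-dz+m\,d\phi+\lambda(v),\qquad p:=m+\tfrac12|v_1|^2=-\rho\tan\rho .$$
The function $-\rho\tan\rho$ is a decreasing diffeomorphism from $(\rho_*,3\pi/2)$ onto an interval $(-\infty,p_*)$ with $p_*>0$. It vanishes at $\pi$. So $(z,\phi,m,v)$ are coordinates in which
$$Y=\{p<p_*\},\qquad Y\cap\{\rho<\pi\}=\{0<p<p_*\}.$$

Consider the compact set
$$K_0=K\cap\{\rho\ge\rho_*,\ \rho\sin\rho\le\tfrac12|w_1|^2\}.$$
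The hypothesis says that $\frac12|w_1|^2<\rho_*\sin\rho_*$ on $K$. Hence $K_0$ misses $\{\rho=\rho_*\}$ and is a compact subset of $Y$.

Move $K_0$ in two stages. First apply the dilations
$$(z,\phi,m,v)\mapsto(s^2z,\phi,s^2m,sv),\qquad 0<s\le1 .$$
They map $Y$ into itself and bring $K_0$ arbitrarily close to the circle $\{z=m=0,\ v=0\}$. Then apply the $\beta$-preserving translations
$$v_1\mapsto v_1+t,\qquad z\mapsto z+\tfrac t2\operatorname{Im}v_1,\qquad 0\le t\le\sqrt{p_*}.$$
On the translated circle $p=t^2/2$. So if the first stage goes far enough, $K_0$ stays in $Y$ and ends in $\{p>0\}$.

The Hamiltonians of both stages are independent of $\phi$ in these coordinates. Multiply them by a $\phi$-independent function, compactly supported in $Y$ and equal to 1 near the track of $K_0$. Let $\Psi$ be the resulting contactomorphism. It preserves $\partial_\phi$, and $\Psi^*\beta$ is a positive multiple of $\beta$. Hence $\Psi$ preserves the sign of $m=\beta(\partial_\phi)$.

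There are three kinds of points in $K$. Those with $\rho\le\rho_*$ are fixed. Those in $K_0$ end in $\{p>0\}$. The rest lie in $Y\cap\{m>0\}$, so they end in $\{m>0\}\subset\{p>0\}$. In every case the image has $\rho<\pi$. ∎

To apply Lemma 4 we must change the Liouville form. The Reeb field of $\alpha_0$ is a combination of $\partial_z$ and $\partial_\phi$ with coefficients depending only on $\rho$. Its flow $\mathcal R^t$ is therefore complete and preserves $\rho$. The diffeomorphism
$$\mathbb R^3\times T^*\mathbb R^d\to\mathbb R^3\times\mathbb C^d,\qquad (u,x,y)\mapsto(\mathcal R^{x\cdot y/2}u,\ y+ix)\tag{3}$$
preserves $\rho$ and pulls $\alpha_0+\lambda$ back to $\alpha_0+y\,dx$. The same holds after any unitary change of coordinates on $\mathbb C^d$.

### Proof that $\mathcal S(\Delta)\ge C^*$

Take $U=\{\rho<3\pi/2\}\subset M$, and let $\varphi$ be the embedding of Lemma 3. After composing $\varphi$ with a contact translation and dilation, we can choose $L\subset\{\rho<\rho_*\}\setminus\Delta$ so that $\varphi(L)$ is the standard unknot $O\subset J^1\mathbb R^{n+1}$.

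Suppose an isotopy in $U$ of energy $E_0$ takes $L$ to an $\varepsilon$-stabilization. It suffices to show that $E_0+\varepsilon/2\ge C^*/2$. Assume not, and choose $E$ with
$$E_0+\varepsilon/2<E<C^*/2 .$$

*Step 1: spin.* Let $(x',y')$ be coordinates on $T^*\mathbb R^2$. Put
$$w_1=\frac{(y_1'+ix_1')+i(y_2'+ix_2')}{\sqrt2},\qquad Q=\{\pi|w_1|^2<C^*\}\subset T^*\mathbb R^2 .$$
If $x'$ and $y'$ are parallel, then
$$|w_1|^2=\tfrac12\big(|x'|^2+|y'|^2\big).$$
This halving, familiar from the Chekanov torus [CS], is what makes the constant sharp.

Define $r_0$ by $\pi r_0^2=2C^*$. Then
$$\int_0^{r_0}\sqrt{r_0^2-r^2}\,dr=C^*/2>E .$$
So there is a radial function $\zeta:\mathbb R^2\to[0,1]$, equal to 1 near $0$ and supported in $\{|x'|<r_0\}$, with $E|\nabla\zeta|<\sqrt{r_0^2-|x'|^2}$ on its support. Since $\nabla\zeta(x')$ is parallel to $x'$, we have $\Gamma(\zeta,E)\subset Q$.

By (A) and Lemma 2 with $c=\varepsilon/2$, the Legendrian $L\times\mathbb R^2$ has a zigzag chart in $U\times Q$.

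*Step 2: push.* Use (3) with $d=n+2$, and complete $w_1$ to unitary coordinates. Lemma 4 moves the chart into $\{\rho<\pi\}$. It fixes $L\times\mathbb R^2$ pointwise, since this set lies in $\{\rho<\rho_*\}$. Undo (3) and apply $\hat\varphi$. We obtain a zigzag chart for $O\times\mathbb R^2\subset J^1\mathbb R^{n+3}$.

*Step 3: close up.* The chart is compact. Choose a smooth proper convex function $b(x')\ge0$ that vanishes on a large ball about $0$. The Legendrian sphere with front
$$Z^2=\big(1-|q|^2-b(x')\big)^3$$
agrees with $O\times\mathbb R^2$ over that ball, so it has a zigzag chart. Linear interpolation from $b$ to $|x'|^2$ isotopes it to the standard unknot. This contradicts (B). ∎

Question 1.15 of [NP] asks for the least $C$ for which $\Delta$, with $C^*$ replaced by $C$, is overtwisted. The following corollary and part (3) place the threshold in $[C^*/2,\,C^*]$. According to [NP], Ajij, Eliashberg, Mj, Pancholi and Polterovich have announced a lower bound by contact homology. I have not seen that work.

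**Corollary.** *If $n\ge1$ and $C<C^*/2$, then a neighbourhood of $\{z=0,\rho\le\pi\}\times([-1,1]\times[-C/2,C/2])^n$ embeds in standard contact space.*

*Proof.* Apply (3). The first rectangle has area $2C<C^*$, so an area-preserving diffeomorphism $\psi$ of $\mathbb C$ takes it into $\{\pi|w_1|^2<C^*\}$. Write $\psi^*\lambda=\lambda-dG$. The map $(u,w_1)\mapsto(\mathcal R^{G(w_1)}u,\psi(w_1))$ preserves the contact form and $\rho$. Now apply Lemma 4, undo (3), and apply Lemma 3. ∎

## 4. The upper bound

Fix a small $\delta>0$. In $\mathbb R^3$ consider a thickened slit disk and a Legendrian radius along the slit:
$$S=\{0<\rho<\pi,\ |\phi|<\pi,\ |z|<\delta\},\qquad I=\{0\le\rho\le\pi+\delta,\ \phi=\pi,\ z=0\}.$$
The maps $\sigma_s(\rho,\phi,z)=(\rho,s\phi,sz)$ satisfy $\sigma_s^*\alpha_0=s\alpha_0$ on $S$, and
$$|\alpha_0(\partial_s\sigma_s)|=|z\cos\rho+\phi\,\rho\sin\rho|\le C^*/2+\delta .\tag{4}$$
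So $S$ is $(C^*/2+\delta)$-thin. This estimate is the source of the constant. It remains to create zigzag charts at negligible cost.

**Lemma 5.** *Let $f_0,f_1$ be Legendrian embeddings of a closed cube in a connected strict contact manifold. Then a contact isotopy of arbitrarily small energy takes $f_0$ to $f_1$.*

*Proof.* Let $0$ be the centre of the cube. We first join the germs of $f_0$ and $f_1$ at $0$ by Legendrian germs $g_t$ with $\alpha(\partial_tg_t(0))=0$.

Move $f_0(0)$ to $f_1(0)$ along a path tangent to $\ker\alpha$, carrying the germ along by isotopy extension. In a Darboux chart centred at $f_1(0)$, conjugation by dilations deforms each of the two germs to its linear part. The linear parts can be joined because the space of Lagrangian frames is connected. These last deformations fix the centre.

On a small enough subcube, $g_t$ has arbitrarily small energy. Shrinking $f_0$ and $f_1$ to that subcube, through the maps $q\mapsto f_i(sq)$, has energy zero. Extend the combined isotopy to a contact isotopy, and cut its Hamiltonian off close to the moving cube. ∎

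The next lemma is a form of the classical destabilization across an overtwisted disk (see [MNPS]). It involves no energy estimate.

**Lemma 6.** *There is an arbitrarily short Legendrian arc $\ell$, passing through the outer endpoint of $I$ and otherwise disjoint from $I$, with the following property. For every neighbourhood $T$ of $I$, an isotopy supported in $T$ and fixed near the ends of $\ell$ takes $\ell$ to an arc $\gamma$ with a zigzag chart in $S$.*

*Proof.* We pull a finger along $I$ and slip its tip over the origin.

*Two fronts.* On $\{\rho>0,\ |\phi|<\pi\}$ put
$$Z=z\cos\vartheta+\phi\sin\vartheta,\qquad P=-z\sin\vartheta+\phi\cos\vartheta .$$
Then $\alpha_0$ is a positive multiple of $dZ-P\,d\vartheta$. Call the projection to $(\vartheta,Z)$ the *$S$-front*. In these coordinates $S$ is a fibrewise convex neighbourhood of the zero section of $J^1(0,\pi)$, and $\sigma_s$ is fibrewise scaling.

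Using $\phi-\pi$ in place of $\phi$, on $\{0<\phi<2\pi\}$, gives the *$I$-front*. There $I\setminus\{0\}$ is a segment $0<\vartheta\le\vartheta_1$ of the zero section, with $\vartheta_1>\pi$. Let $\ell$ be a short arc with $I$-front $\pm(\vartheta-\vartheta_1)^{3/2}$. In the $I$-coordinates, $T$ contains a box
$$T_0=\{0<\vartheta<\vartheta_2,\ |Z|<\nu,\ |P|<\nu\},\qquad \vartheta_2>\vartheta_1,$$
which $\ell$ leaves through the face $\vartheta=\vartheta_2$.

*Two arms.* Fix a smooth function $k\ge0$ on $[0,\pi]$, equal to 0 near $0$ and to 1 near $\pi$. For small $\eta>0$ put
$$g=\eta\sin\vartheta+\eta^2k .$$
Extend $g$ past $\pi$ as a positive function whose 1-jet stays in $T_0$ and which equals $(\vartheta-\vartheta_1)^{3/2}$ near $\vartheta_2$. The $I$-fronts $\pm g$ define two disjoint Legendrian arms that continue the ends of $\ell$. Near the origin they are the radii $\{z=0,\ \phi=\pi\pm\eta\}$.

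Over $0<\vartheta<\pi$ the arms satisfy $|\phi-\pi|=\eta+O(\eta^2)$ and $z=O(\eta^2)$, so they lie in $S$. Their $S$-fronts are $\pm A$, where
$$A=\pi\sin\vartheta-g=(\pi-\eta)\sin\vartheta-\eta^2k .$$
For small $\eta$, the function $A$ has exactly one zero $\vartheta_0$ in $(0,\pi)$, and this zero is simple.

*Two ways to join the arms.* Near the origin the contact structure is $\ker(dz+R^2d\phi)$, with $R^2=\tan\vartheta$. In the plane with polar coordinates $(R,\phi)$, round off the corner between the two radii in two ways. One curve crosses the narrow sector. The other goes round the opposite side of the origin and avoids the slit.

Choose both curves embedded, symmetric under $\phi\mapsto-\phi$, and such that:

- $R$ has a single critical point, a nondegenerate positive minimum;
- $\int R^2d\phi=0$.

To achieve the second condition, round off very near the origin and then bend the radii slightly. The Legendrian lifts of the two curves join the arms. Call the resulting arcs $\gamma'$ and $\gamma$, respectively.

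The two plane curves cut off equal areas from a small disk. By Moser's argument they are related by a compactly supported area-preserving isotopy of that disk. This lifts to a Legendrian isotopy from $\gamma'$ to $\gamma$. The dilations $(R,\phi,z)\mapsto(rR,\phi,r^2z)$ preserve the two radii. We may therefore put the roundings and the isotopy in an arbitrarily small neighbourhood of the origin, and so in $T$.

The rounded part of $\gamma$ has one cusp in the $S$-front. It has no crossing, because
$$d(Z/\cos\vartheta)=d(z+R^2\phi)=\phi\,d(R^2)$$
along a Legendrian, and $\phi$ has opposite signs on the two branches. The same holds for $\gamma'$ in the $I$-front.

Thus $\gamma'$ has an $I$-front of the form $\pm\tilde g$, with one cusp and $\tilde g>0$ to its right. Consider the fronts of this form that lie in $T_0$ and agree with $\ell$ near $\vartheta_2$. For each cusp position in $(0,\vartheta_1]$ they form a nonempty convex set. Sliding the cusp therefore isotopes $\ell$ to $\gamma'$ within $T_0$. Hence $\ell$ is isotopic to $\gamma$ within $T$.

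*The zigzag.* Continue to write $\pm A$ for the $S$-front of $\gamma\cap S$. It is a cusp whose two branches cross once, at $\vartheta_0$. Such a front is a stabilized cusp. To see this, add a downward zigzag to the upper branch of a plain left cusp. Push the new left cusp through the lower branch by a Reidemeister II move. Then remove the resulting swallowtail by a Reidemeister I move.

So for every $\vartheta'\in(\vartheta_0,\pi)$, the arc has a zigzag chart $K$ in $J^1(0,\vartheta')$. It remains to find one inside $S$.

The integral $\int d\vartheta/|A|$ diverges at $\vartheta_0$. Hence there is a $[0,1]$-valued cutoff $\mu$, with $|\mu'A|$ as small as we like, that equals 1 on some $(0,\vartheta']$ with $\vartheta'>\vartheta_0$ and vanishes beyond $(\vartheta_0+\pi)/2$. Since $S$ is open and invariant under $\sigma_s$, the fronts
$$\pm(1-t\mu)A,\qquad 0\le t\le1-s,$$
form a compactly supported Legendrian isotopy in $S$, for every $s\in(0,1)$. The last arc has the zigzag chart $\sigma_s(K)$, which lies in $S$ for small $s$. Pull this chart back by isotopy extension in $S$. ∎

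### Proof that $\mathcal S(\Delta)\le C^*$

Fix $U$, $L$ and $N$, and let $J$ be the total number of stabilizations required. Put
$$Q=\big((-1-\delta,1+\delta)\times(-C^*/2-3\delta,\ C^*/2+3\delta)\big)^n,$$
$$B=\{\rho\le\pi,\ |z|\le\delta\}\times\overline Q,\qquad D_r=[-1-r\delta,\,1+r\delta]^n\subset\mathbb R^n .$$
When $n=0$, omit the factors $Q$ and $D_r$.

For $1\le j\le J$, let $B_j,S_j,I_j,\ell_j$ be the translates of $B,S,I,\ell$ by $3j\delta$ in $z$. These translations preserve $\alpha$. For $\delta$ small and $\ell$ short, the sets $B_j\cup((I_j\cup\ell_j)\times D_3)$ are pairwise disjoint and lie in $U\setminus(\Delta\cup L)$.

*Step 1: approach.* The set $U'=U\setminus(\Delta\cup\bigcup B_j)$ is connected, since we have removed finitely many disjoint compact convex sets. Apply Lemma 5 in $U'$, one cube at a time, in the complement of the cubes already placed. With arbitrarily small energy, we arrange that each $\ell_j\times D_3$ lies in a prescribed component of $L$. If $n=0$, we also prescribe its orientation. The Legendrian $L$ still misses every $B_j$.

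We have $\dim L+\dim(I_j\times D_2)<\dim M$. After a small perturbation away from these cubes, $L$ therefore meets $I_j\times D_2$ only in $(I_j\cap\ell_j)\times D_2$. By compactness there are small neighbourhoods $T_j$ of $I_j$, and $\nu>0$, such that $L$ coincides with $\ell_j\times D_2$ inside
$$T_j\times\{x\in D_2,\ |y|<\nu\}.$$

*Step 2: insert the fingers.* Shrink $T_j$ to a strict Weinstein neighbourhood, of very small height, of a segment slightly longer than $I_j$. Lemmas 6 and 1(b) give an isotopy in $T_j$, of arbitrarily small energy, from $\ell_j$ to an arc $\gamma_j$ with a zigzag chart in $S_j$.

Take its trace (2), with a cutoff equal to 1 on $D_1$ and supported in the interior of $D_2$. If the energy is small enough, the trace stays in $\{|y|<\nu\}$. It then defines an isotopy of $L$ of arbitrarily small energy. Afterwards $L$ coincides with $\gamma_j\times\mathbb R^n$ inside $S_j\times Q$, because the part that did not move misses $B_j$.

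*Step 3: find the charts.* Now $L$ has a zigzag chart in each $S_j\times Q$. For $n=0$ this is Lemma 6, and the sign of the zigzag is set by the orientation chosen in Step 1.

For $n\ge1$, apply Lemma 2 to the constant isotopy of $\gamma_j\cap S_j$ in $X=S_j$. Take $c=C^*/2+\delta$, as in (4), and
$$E=C^*/2+2\delta,\qquad \zeta(x)=\prod_i\zeta_0(x_i).$$
Here $\zeta_0:\mathbb R\to[0,1]$ equals 1 near $0$, is supported in $(-1-\delta,1+\delta)$, and has $|\zeta_0'|\le1$. Then $\Gamma(\zeta,E)\subset Q$, as required.

*Step 4: contract.* Extend $\sigma_s$ by $(x,y)\mapsto(x,sy)$. By (4), the disjoint union $\bigcup_j S_j\times Q$ is $c$-thin with $c=C^*/2+\delta$. Lemma 1(a) moves all the charts at once, with energy at most $c$, into an $sc$-thin subset.

Apply (A) in each component of this subset. It gives a Legendrian $h\subset U\setminus\Delta$ that does not depend on $\varepsilon$. By Lemma 1(b), further energy less than $3sc$ takes our Legendrian to the required stabilization of $h$, inside any prescribed neighbourhood of $h$. In particular we reach an $\varepsilon$-stabilization for every small $\varepsilon$.

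The numbers $\delta$ and $s$, and the energies in Steps 1 and 2, are arbitrarily small. Hence $\limsup_{\varepsilon\to0}e(L,U,N,\varepsilon)\le C^*/2$. Together with §3, this proves part (1). ∎

### Proof of parts (2) and (3)

Step 1 works for any contact form and any connected neighbourhood $U$ of the embedded disk. Steps 2–4 take place in an arbitrarily small neighbourhood of the disk. There the embedding multiplies energies by at most $\sup|\chi|$, which tends to $\max_\Delta|\chi|$ as the neighbourhood shrinks. The neighbourhood of $h$ in Step 4 was arbitrary, so it can be taken strict for the new form. This proves (2).

For $n=0$, part (3) is the definition of overtwistedness. For $n\ge1$, apply Steps 1–3 to a small standard unknot in $U\setminus\Delta$. They show that it is loose in $U$. So $U$ is overtwisted by [CMP, Theorem 1.1]. ∎
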